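# Beyond planar torsion: a sharp local obstruction to symplectic filling in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wendl proved that planar torsion obstructs strong symplectic fillings and kills the ECH contact invariant. We prove both conclusions for a strictly larger class of contact 3-manifolds, with no genus-zero hypothesis, and we prove a converse. For contact domains plumbed from circle bundles, a finite computation decides exactly which ones can occur in a strongly fillable manifold. In particular we find higher-genus Lutz tubes with a sharp twisting threshold. We also decide fillability for all non-symmetric summed open books with at least two pieces and boundary-twist monodromy. The main step determines which symplectic divisors embed in closed symplectic 4-manifolds with $b^+\ge2$.

## 1. Introduction

Contact manifolds are connected, 3-dimensional, positive and co-oriented. *Fillable* means strongly fillable. *Co-fillable* means being one of several boundary components of a connected strong filling. A *cap* is a connected strong concave filling, and $K$ denotes the canonical class. We write $c(\xi)$ for the monopole contact invariant over $\mathbb Z/2$, which equals the ECH contact invariant [T2].

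### Previous results

Wendl [W1] proved that a closed contact manifold with planar torsion is not fillable, has no contact type embedding in a closed symplectic 4-manifold, and has $c(\xi)=0$. He later showed that it is strongly cobordant to every closed contact manifold [W2, Cor. 1]. Lisi, Van Horn-Morris and Wendl [LVW1, LVW2] extended the obstruction to spinal open books. Algebraic and higher-dimensional versions include those of Latschev–Wendl [LW] and Zhou [Z].

Both versions of planar torsion require a planar page. Results for higher-genus pages are known in the $S^1$-invariant case [Ma, LVW2], where there is a second spinal open book with annular pages.

Gay [Ga] obtained non-fillable boundaries of plumbings from the adjunction inequality; see also [LMY]. Li and Mak [LM] asked which symplectic divisors compactify a filling, and answered this when the boundary has finite fundamental group. Cycles of spheres and rational cuspidal curves were studied in [LMM] and [GoS]. I know of no general converse to these obstructions.

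### New results

A *weighted graph* $\Gamma$ is a finite graph without loops, possibly with multiple edges, whose vertices carry integers $g_v\ge0$ and $e_v$. Put $Q_{vv}=e_v$, let $Q_{vw}$ be the number of edges joining $v\ne w$, and put
$$k_v=2g_v-2-e_v .$$
Inequalities between vectors are entrywise. Call $\Gamma$ **obstructed** if there is an integer vector $n$ with
$$n\ge0,\qquad Qn\ge0,\qquad k\cdot n<0. \tag{1}$$
The proof of Lemma 1 gives an algorithm that decides this.

A *plumbed contact manifold* $Y$ is a union of circle bundles with invariant contact structures, glued as in a plumbing (see §4). The pieces not touching $\partial Y$ form a weighted graph $\Gamma(Y)$. For the Lutz tube and the Giroux torsion domain, this graph is one vertex with $g=e=0$.

**Theorem A.** *Let $Y$ be a plumbed contact manifold with nonempty boundary.*

1. *If $\Gamma(Y)$ is obstructed, every closed contact manifold containing $Y$ is non-fillable and has $c(\xi)=0$.*
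2. *If $\Gamma(Y)$ is not obstructed, $Y$ embeds in a closed fillable contact manifold.*

**Theorem B.** *For a closed plumbed contact manifold $(Y,\xi)$ the following are equivalent:*

1. *$\Gamma(Y)$ is not obstructed;*
2. *$Y$ is co-fillable;*
3. *$Y$ has a filling with $b^+>0$.*

*If $b^+(Q)\ge2$, or if $k$ does not vanish on $\ker Q$, these are also equivalent to fillability of $Y$, and to $c(\xi)\ne0$.*

A *divisor* is a union of closed connected symplectic surfaces $C_v$ meeting in positive, symplectically orthogonal double points. Its weighted graph records genera, self-intersections and double points.

**Theorem C.** *A connected divisor, with arbitrary areas, has a neighbourhood that embeds symplectically in a closed symplectic 4-manifold with $b^+\ge2$ if and only if its graph is not obstructed.*

Here are two explicit consequences. Let $\Sigma$ have genus $g$ and one boundary component. Give $\Sigma\times S^1_\theta$ the form $d\theta+\beta$, where $d\beta>0$ and $\beta=\tan t\,d\phi$ near $\partial\Sigma=\{t=t_0\}$. Here $t$ increases outward and $0<t_0<\pi/2$. For an integer $e\ge0$, define $L(g,e)$ by attaching
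$$\big([t_0,\ \pi+\arctan e]\times T^2,\ \ \cos t\,d\theta+\sin t\,d\phi\big).$$
Thus $L(0,0)$ is the Lutz tube.

**Corollary D.** *$L(g,e)$ embeds in a closed fillable contact manifold if and only if $e\le2g-2$. For $e\ge 2g-1$ it forces $c(\xi)=0$. For $g\ge1$ and every $e\ge0$, it embeds in a closed tight manifold that has no planar torsion, in the sense of [W1] or [LVW1], and no connected strong cobordism to an overtwisted manifold.*

Next consider a closed summed open book [W1] whose monodromies are products of powers of boundary Dehn twists. Let $g_v$ be the page genus of the irreducible piece $v$. For a binding circle or interface torus $w$, let $t_w$ be the total exponent of right-handed twists at the one or two page boundaries on $w$. Let $b_v$ count the boundary components of the page of $v$ that lie on some $w$ with $t_w=1$.

**Corollary E.** *Suppose this summed open book has at least two irreducible pieces and is not symmetric. Then*
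$$\text{fillable}\iff c(\xi)\ne0\iff t_w\ge1\text{ for all }w\ \text{ and }\ 2g_v-2\ge b_v\text{ for all }v .$$

Wendl's theorem covers the case where some $g_v=0$, with arbitrary monodromy. Taking all $t_w=2$ gives its converse: *a closed non-symmetric summed open book with at least two pieces is non-fillable for every choice of monodromies if and only if it has a planar page.*

**Scope.** The obstructions above are instances of one condition, *adjunction torsion* (§5), which every manifold with planar torsion satisfies. They build on Gay's use of the adjunction inequality; the main new ingredient is the existence half of Theorem C. For the new examples I do not exclude non-separating contact type embeddings. I also do not decide fillability of closed obstructed $Y$ with $b^+(Q)=1$ and $k|_{\ker Q}=0$.

## 2. Preliminaries

We use the following known results.

**(F1)** A weakly convex boundary component of a compact symplectic 4-manifold can be capped off symplectically [El, Et]. The added piece can have arbitrarily large $b^+$. Indeed, Etnyre's construction passes through a strongly convex boundary, to which any Stein domain can be joined by a 1-handle.

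**(F2)** The symplectic germ along a divisor is determined by its weighted graph and its areas [GS, Thm. 3.1], [LM, §2].

**(F3)** In a closed symplectic 4-manifold with $b^+\ge2$, a connected symplectic surface with $C^2\ge0$ has $K\cdot C\ge0$. This is a standard consequence of [T1].

**(F4)** Let $i_*:\overline{HM}\to\check{HM}$ be the natural map in monopole Floer homology over $\mathbb Z/2$.

- (a) A strong cobordism from $(M,\xi)$ to $(M',\xi')$, with its canonical spin$^c$ structure, induces a map $\check{HM}(-M')\to\check{HM}(-M)$ sending $c(\xi')$ to $c(\xi)$. Fillable manifolds have $c\neq0$ [Ec].
- (b) Cobordism maps commute with $i_*$. The group $\overline{HM}$ vanishes in non-torsion spin$^c$ structures, and a cobordism with $b^+\ge1$ induces zero on $\overline{HM}$ [KM].
- (c) For a circle bundle over a genus $g$ surface with Euler number $d\neq0$ and $|d|\ge2g-1$, the map $i_*$ is onto in every torsion spin$^c$ structure [OS, §5], [KLT].

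The next lemma is a numerical version of passing to a minimal model.

**Lemma 1.** *If $k-Qm\ge0$ for some $m\ge0$, then $\Gamma$ is not obstructed. Conversely, if $\Gamma$ is not obstructed, there is an integer vector $m\ge0$ with*
$$d:=k-Qm\ge0,\qquad d_vm_v=0\ \text{ for all }v. \tag{2}$$

*Proof.* The first claim follows from $k\cdot n=(k-Qm)\cdot n+m\cdot Qn$.

For the second, regard $Q$ and $k$ as forms on a lattice with basis $\{C_v\}$. We show by induction on the rank that (1) or (2) is solvable whenever $C_v\cdot C_w\ge0$ for $v\ne w$ and $C_v^2+k(C_v)\ge-2$ for all $v$.

If $k\ge0$, take $m=0$. Otherwise choose $v$ with $k_v<0$. If $C_v^2\ge0$, then $n=C_v$ solves (1). The remaining case is $C_v^2=k_v=-1$.

The vectors $C'_w=C_w+Q_{vw}C_v$, for $w\ne v$, are orthogonal to $C_v$. They satisfy the induction hypotheses, since $C_w'\cdot C_u'=Q_{wu}+Q_{vw}Q_{vu}$ and
$$C_w'^2+k(C_w')=C_w^2+k_w+Q_{vw}(Q_{vw}-1).$$
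A solution of (1) in their span is a solution in the original lattice. If $m'$ solves (2) in their span, put $m=m'+C_v$. Then $d_v=0$, while $d_w=d'_w$ and $m_w=m'_w$ for $w\neq v$. ∎

## 3. Proof of Theorem C

### 3.1 Holomorphic models

Fix $\Gamma$ and positive areas. Choose closed Riemann surfaces $C_v$ of genus $g_v$. For each edge $\epsilon$ at $v$, choose a point $o_\epsilon\in C_v$ and a coordinate disc $\{|x|\le1\}$ about it, with all discs disjoint. In sums over the edges at $v$, the letter $w$ denotes the other endpoint.

Let $L_v\to C_v$ be holomorphic line bundles of degree $e_v$, with holomorphic fibre coordinates $y$ over these discs. Glue thin neighbourhoods of the zero sections by $(x,y)\mapsto(y,x)$. This gives a complex surface $(U,J)$ containing $D=\bigcup C_v$.

Choose Hermitian norms $|\ell|$ on $L_v$ equal to $|y|$ over the discs. For small $\kappa>0$, choose area forms $\omega_v$ of the prescribed areas that equal $\kappa\frac i2dx\wedge d\bar x$ on the discs. The forms
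$$\omega=\pi^*\omega_v+\kappa\tfrac i2\partial\bar\partial|\ell|^2$$
agree on overlaps and are Kähler near $D$. They are standard at the double points. By (F2), every such choice of bundles and fibre coordinates models the given divisor. We shrink $U$ freely.

### 3.2 Existence

Suppose $\Gamma$ is not obstructed. We construct a holomorphic 2-form near $D$ whose real part makes a neighbourhood of $D$ convex, and add a large multiple of that real part to $\omega$. When $k=0$, this amounts to Gompf's perturbation of Lagrangian surfaces to symplectic ones [Go].

**Step 1: reduction to $k=Qm$.** Take $m$ and $d$ as in (2). Attach $d_v$ new leaves to each vertex $v$, each with $g=0$, $e=-1$ and $m=1$. Since $m_v=0$ whenever $d_v>0$, the enlarged graph satisfies $k=Qm$. It suffices to embed the enlarged divisor.

With $a_v=m_v+1\ge1$, the equation $k=Qm$ reads
$$a_ve_v=2g_v-2-\sum_\epsilon m_w. \tag{3}$$

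**Step 2: a holomorphic 2-form.** By (3) and the divisibility of $\operatorname{Pic}^0(C_v)$, we can choose $L_v$ with
$$L_v^{\otimes a_v}\cong T^*C_v\otimes\mathcal O\Big(-\sum_\epsilon m_wo_\epsilon\Big).$$
This gives a map $s_v:L_v\to T^*C_v$ that is fibrewise homogeneous of degree $a_v$. Let $\tau_v$ be the pullback of the tautological holomorphic 1-form. Over a coordinate disc,
$$\tau_v=u(x)\,y^{a_v}x^{a_w-1}dx$$
with $u$ nowhere zero. By changing the fibre coordinate we can make $u$ any nonzero constant.

Order the endpoints $v,w$ of each edge, and use the chart in which $C_v=\{y=0\}$ and $C_w=\{x=0\}$. Put $q=x^{a_w}$ and $p=y^{a_v}$. We choose the fibre coordinates so that
$$\tau_v=p\,dq,\qquad \tau_w=-q\,dp .$$
Then $d\tau_v=d\tau_w$. Hence $\sigma=\operatorname{Re}d\tau_v$ is a well-defined closed 2-form on $U$.

As the real part of a $(2,0)$-form, it satisfies $\sigma(\zeta,J\zeta)=0$ for every tangent vector $\zeta$. In particular its pullback to each $C_v$ is zero. On $U\setminus D$ it is symplectic and induces the complex orientation.

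**Step 3: convexity.** Choose a smooth nondecreasing function $b$ with $b=0$ on $[0,\frac13]$ and $b=\frac12$ on $[\frac23,\infty)$. In each bidisc set
$$\chi=\tfrac12-b(|q|)+b(|p|),\qquad \lambda=\operatorname{Re}(p\,dq)-d\big(\chi\operatorname{Re}(pq)\big).$$
We may assume $\min(|p|,|q|)<\frac13$ there. Then $\lambda=\operatorname{Re}\tau_v$ where $|q|\ge\frac23$, and $\lambda=\operatorname{Re}\tau_w$ where $|p|\ge\frac23$. So $\lambda$ extends by the forms $\operatorname{Re}\tau_v$ to a primitive of $\sigma$ on $U$. Define $Z$ on $U\setminus D$ by $\iota_Z\sigma=\lambda$.

Give each punctured surface $C_v\setminus\{o_\epsilon\}$ a conformal metric equal to $|dq/q|$, respectively $|dp/p|$, on the punctured discs. Let $\rho(\ell)$ be the norm of the covector $s_v(\ell)$. In a bidisc both definitions give $\rho=|pq|$. Thus $\rho$ is continuous on $U$, vanishes exactly on $D$, and is smooth elsewhere.

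Outside the bidiscs, $Z$ is the fibrewise Euler field divided by $a_v$, so $Z(\log\rho)=1$. Inside a bidisc,
$$dp(Z)=(1-\chi)p+b'(|q|)\operatorname{Re}(pq)\frac{\bar q}{|q|},\qquad dq(Z)=\chi q+b'(|p|)\operatorname{Re}(pq)\frac{\bar p}{|p|}.$$
Therefore
$$Z(\log\rho)=1+(\operatorname{Re}pq)^2\left(\frac{b'(|q|)}{|q||p|^2}+\frac{b'(|p|)}{|p||q|^2}\right)\ge1 .$$

For small $\delta>0$, the set $V=\{\rho\le\delta\}$ is thus a compact neighbourhood of $D$ with smooth boundary, and $\lambda$ is a positive contact form on $\partial V$. For every $t\geq0$ the closed form $\omega+t\sigma$ tames $J$, so it is symplectic. Fix $t$ so large that it is positive on $\ker\lambda|_{\partial V}$. Then $(V,\omega+t\sigma)$ has weakly convex boundary.

**Step 4: restoring the germ.** Put $\eta=t\sigma$. We use cutoff functions $h:[0,\infty)\to[0,1]$ that vanish near $0$, equal $1$ outside a prescribed neighbourhood of $0$, and satisfy $|rh'(r)|\le\varepsilon$. They exist for every $\varepsilon>0$.

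Near a double point, let $r$ be the distance to it and let $\gamma$ be the radial primitive of $\eta$. Then $|\gamma|=O(r)$, and $\gamma$ pulls back to zero on both axes. Replace $\eta$ there by
$$\eta_1=d(h(r)\gamma)=h\eta+O(\varepsilon).$$
The closed form $\eta_1$ vanishes near the double points and still pulls back to zero on every $C_v$.

On a thin tube about $C_v$, let $\gamma_v$ be the fibrewise radial primitive of $\eta_1$. Then $|\gamma_v|=O(|\ell|)$. If the tubes are thin enough, $\gamma_v$ vanishes where they overlap. Replace $\eta_1$ by $\eta_2=d(\tilde h(|\ell|)\gamma_v)$, using a second such cutoff $\tilde h$.

The closed form $\eta_2$ is zero near $D$ and equals $\eta$ near $\partial V$. It is arbitrarily $C^0$-close to a function times $\sigma$, so $\omega+\eta_2$ tames $J$. Hence $(V,\omega+\eta_2)$ is weakly convex and contains the original germ. By (F1) it embeds in a closed symplectic manifold with $b^+\ge2$.

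### 3.3 Obstruction

The other half of Theorem C follows from (F3) and the next lemma.

**Lemma 2.** *Let $D$ be a connected divisor with obstructed graph. Every neighbourhood of $D$ contains a closed connected symplectic surface $C$ with $K\cdot C<0$ and $C^2\ge0$. If $b^+(Q)\ge1$, one can take $C^2>0$.*

*Proof.* Let $n$ solve (1). If $b^+(Q)\ge1$, the Perron–Frobenius theorem gives $z>0$ with $Qz>0$. Add a small multiple of $z$ to $n$, approximate rationally and rescale. We may then assume $n>0$ and $Qn>0$. If $b^+(Q)=0$, then $n\cdot Qn\ge0$ forces $Qn=0$, and connectedness forces $n>0$.

Choose a set $R_v$ of $(Qn)_v$ distinct points of $C_v$ outside the discs. The degrees allow us to choose $L_v$ with
$$L_v^{\otimes n_v}\cong\mathcal O\Big(R_v-\sum_\epsilon n_wo_\epsilon\Big).$$
This gives a meromorphic function on $L_v$, fibrewise homogeneous of degree $n_v$. In suitable fibre coordinates it is $x^{n_w}y^{n_v}$ over the discs, and $y^{n_v}/x$ near points of $R_v$. These functions glue to a meromorphic function $F$ on $U$.

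For small $\delta\ne0$, the closure of $\{F=\delta\}$ is a compact complex curve close to $D$, in the class $A=\sum n_v[C_v]$. It is smooth by homogeneity away from the sets $R_v$, and near them it is given by $\delta x=y^{n_v}$.

Since $K\cdot A=k\cdot n<0$, some component $C$ has $K\cdot C<0$. Intersecting with fibres shows that $[C]=\sum c_v[C_v]$ with all $c_v\ge0$, not all zero. The components are disjoint, so
$$C^2=C\cdot A=\sum c_v(Qn)_v .$$
This is nonnegative, and positive if $Qn>0$. ∎

## 4. Plumbed contact manifolds

All circles are $\mathbb R/\mathbb Z$.

**Definition.** A compact contact manifold $(Y,\xi)$ is *plumbed* if it is cut by disjoint interior tori into pieces $Y_v$, and there are numbers $z_v>0$, such that the following hold. If $Y$ is closed we require at least one cutting torus.

- **(P1)** $Y_v$ is a principal circle bundle over a compact connected surface of genus $g_v$. Its generator $f_v$ preserves $\xi$ and is positively transverse to $\xi$ on $Y_v\setminus\partial Y$.
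- **(P2)** Each cutting torus lies between distinct pieces $Y_v,Y_w$. Near it there are coordinates $(r,\theta_v,\theta_w)$ with
$$\xi=\ker(d\theta_v+r\,d\theta_w),\qquad f_v=\partial_{\theta_v},\qquad f_w=\partial_{\theta_w},\qquad Y_v=\{r\le z_w/z_v\}.$$
- **(P3)** Each component of $\partial Y\cap Y_v$ has a collar with coordinates $(s,\phi,\theta)$, $s\le0$, in which $\xi=\ker(d\phi-s\,d\theta)$ and $f_v=\partial_\theta$.

Call $v$ *interior* if $Y_v\cap\partial Y=\emptyset$. For interior $v$, the classes $[f_w]$ on the cutting tori of $Y_v$ project to the oriented boundary of the base. So there is a unique integer $e_v$ with
$$e_v[f_v]+\sum_\epsilon[f_w]=0\quad\text{in }H_1(Y_v). \tag{4}$$
The interior vertices and the cutting tori between them form $\Gamma(Y)$.

For example, take the Giroux torsion domain with form $\cos2\pi t\,d\phi+\sin2\pi t\,d\theta$, $t\in[0,1]$. Cut at $t=\frac38$ and $t=\frac58$, and use the generators $\partial_\theta,-\partial_\phi,-\partial_\theta$. The one interior vertex has $g=e=0$.

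Suppose $Y$ is closed. On $Y_v$, the plane field $\xi$ is a connection with positive curvature. By Stokes' theorem and (4), its total curvature is $e_v+\sum_\epsilon z_w/z_v$. Hence $Qz>0$, and $b^+(Q)\ge1$.

Conversely, let $\Gamma$ be connected, with at least one edge and $b^+(Q)\ge1$. Choose $z>0$ with $Qz>0$. The same formula shows that the boundary forms in (P2) extend to connections of positive curvature. So $\Gamma=\Gamma(Y)$ for some closed plumbed $Y$.

### Two operations at the boundary

**Adding a leaf.** Extend a collar in (P3) to $|s|<s_0$ by the same formula. If $Y$ lies in a closed contact manifold $M$, this can be done inside $M$. Indeed, extend the coordinates smoothly and apply Gray's argument near $s=0$; the isotopy is stationary on $s\le0$.

For an integer $j>1/s_0$, put a new cutting torus at $s=-s_0/2$, and give the outer piece the generator
$$f'=\partial_\phi+j\partial_\theta .$$
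The form $d\phi-s\,d\theta$ takes the value $1-js$ on $f'$. Condition (P2) holds with $r=j-1/s$, and this determines the new number $z$. If the outer piece ends at $s=1/j$, then (P3) holds there, with collar coordinate $j-1/s$.

**Closing up.** Suppose a boundary torus has a $T^2$-invariant collar, with a primitive generator $f$ positively transverse to $\xi$. Write $\xi=\ker(d\theta+\beta)$ with $f=\partial_\theta$. Changing the trivialization changes the period of $\beta$ by any integer. For a suitable choice, $\beta$ therefore extends with $d\beta>0$ over a surface $\Sigma'$ with one boundary component and arbitrary genus. Gluing in $\Sigma'\times S^1$ extends $\xi$ and $f$, keeping them transverse. The gluing map can be chosen independently of the genus.

### Caps

The following is a version, by symplectic cuts [Le], of constructions in [GS, LM, W2].

**Lemma 3.**

1. *A closed plumbed $Y$ has a cap that is a regular neighbourhood of a divisor $D$ with graph $\Gamma(Y)$. Every neighbourhood of $D$ contains such a cap.*
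2. *If a closed contact manifold $M$ contains a plumbed $Y$ with $\partial Y\neq\emptyset$, then $M$ has a cap with $b^+\ge2$ containing a divisor with graph $\Gamma(Y)$.*

*Proof.* View the symplectization as the set of covectors $\beta$ defining $\xi$ with its co-orientation. The lifted action of $f_v$ has Hamiltonian $\mu_v(\beta)=\beta(f_v)$.

(1) Let $P$ be the set given over $Y_v$ by $\mu_v\le z_v$. Near a cutting torus, $\mu_w/\mu_v=r$, so (P2) gives
$$P=\{\mu_v\le z_v,\ \mu_w\le z_w\}.$$
Collapse the $f_v$-orbits in each face $\mu_v=z_v$. This is a symplectic cut, with the standard toric model at the corners.

The face becomes a closed symplectic surface $C_v$ of genus $g_v$, and each corner becomes a positive orthogonal double point. Up to one common sign, the $f_v$-orbits are the meridians of the $C_v$. So (4) is the usual meridian relation, and $C_v^2=e_v$.

The interior of $P$ is unchanged. Any section of the symplectization lying in it is the concave boundary of a regular neighbourhood of $D$. Such sections can be taken arbitrarily close to the faces.

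(2) Over an extended boundary collar $|s|<s_0$ of $Y_v$, write $\beta=\nu\,d\phi+\mu\,d\theta$, so that $\mu=\mu_v=-s\nu$. Fix a large constant $B$. Let $M_0$ be the union of $M\setminus Y$ and the collars $\{-z_v/B\le s\le0\}$. Choose a contact form $\alpha_0$ on $M_0$ equal to $B(d\phi-s\,d\theta)$ for $s\le s_0/2$.

Define $P$ by $\beta\le\alpha_0$ over $M_0$, and by $\mu_v\le z_v$ over $Y_v\setminus M_0$. Near $\partial M_0$ this is $\{\nu\le B,\ \mu\le z_v\}$. Cut along the faces $\mu_v=z_v$ as before, and delete the region below a small section.

The result has concave boundary $M$ and contains the required divisor. Its remaining boundary $M'\neq\emptyset$ is the graph of $\alpha_0$, with the $\theta$-circles over $\partial M_0$ collapsed.

On a collar in $M'$ the symplectic form restricts to $d\mu\wedge d\theta$. There, replace $\alpha_0=B\,d\phi+\mu\,d\theta$ by
$$\alpha'=B\,d\phi+u(\mu)\,d\theta,$$
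where $u'>0$, $u(\mu)=\mu$ for $\mu\le-Bs_0/4$, and $u$ is a positive multiple of $\mu-z_v$ near $z_v$. This form is smooth across the collapsed circles. Both $\alpha'\wedge d\alpha'$ and $\alpha'\wedge d\mu\wedge d\theta$ are positive multiples of $d\phi\wedge d\mu\wedge d\theta$. So $M'$ is weakly convex, and (F1) finishes the proof. ∎

## 5. Proofs of Theorems A and B

**Definition.** A closed $(M,\xi)$ has *adjunction torsion* if it has a cap $N$ such that:

- $N$ contains a closed connected symplectic surface $C$ with $C^2>0>K\cdot C$;
- either $b^+(N)\ge2$, or $c_1(\xi)$ is not torsion.

**Proposition 4.** *Adjunction torsion implies that $c(\xi)=0$ and that $(M,\xi)$ is not fillable.*

*Proof.* The argument is modelled on the planarity obstruction of [OSS]. Remove a standard concave disc bundle about $C$ from $N$. This leaves a strong cobordism $W$ from $(M,\xi)$ to a prequantization bundle $(M',\xi')$, with $b^+(W)=b^+(N)-1$.

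By the adjunction formula, $C^2\ge2g(C)-1$. Also $c_1(\xi')$ is torsion, since it is pulled back from the base and the Euler number is nonzero. So $c(\xi')=i_*x$ for some $x$, by (F4c).

By (F4a) and (F4b), $c(\xi)=i_*\big(\overline{HM}(W)x\big)$. This vanishes if $b^+(W)\ge1$ or if $c_1(\xi)$ is not torsion. Non-fillability follows from (F4a). ∎

**Proof of Theorem A(1).** Suppose $Y\subset M$. Add a leaf inside $M$ at every boundary torus, ending at $s=1/j$. This gives a plumbed $Y^+\subset M$ in which all pieces of $Y$ have become interior. So $\Gamma(Y^+)$ is connected and contains $\Gamma(Y)$ as a proper induced subgraph.

Extend a solution $n$ of (1) by zero. It still solves (1). Some vertex $u$ outside its support is adjacent to the support, so $(Qn)_u>0$. Adding the basis vector of $u$ to a large multiple of $n$ gives a vector of positive square. Hence $b^+(Q)\ge1$ for $\Gamma(Y^+)$.

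Lemmas 3(2) and 2 now show that $M$ has adjunction torsion, with a cap having $b^+\ge2$. Apply Proposition 4. ∎

**Proof of Theorem B.** (1)⇒(2). Take $m$ from Lemma 1. Attach a path with two new vertices $u,u'$ to the graph, with $u'$ at the far end and $e_u=e_{u'}=1$. Extend $m$ by zero. If the two new genera are large, then still $k-Qm\ge0$, so the new graph is not obstructed.

By Theorem C and (F2), some closed symplectic manifold contains the germ of the divisor $D$ of Lemma 3(1), together with a disjoint symplectic surface of square $1$. Remove small concave neighbourhoods of both. What remains is a connected filling with two boundary components, one of which is $Y$.

(2)⇒(3). Cap the other boundary components using (F1).

(3)⇒(1). Glue the filling to the cap of Lemma 3(1), which has $b^+\ge1$. The closed manifold has $b^+\ge2$, so Theorem C applies.

These conditions imply fillability, and fillability implies $c(\xi)\ne0$. Conversely, suppose $\Gamma(Y)$ is obstructed. By Lemma 2, the cap $N$ contains a surface with $C^2>0>K\cdot C$. We have $b^+(N)=b^+(Q)$. Also $\ker Q$ is the image of $H_2(Y)$ in $H_2(N)$, and $K|_Y=-c_1(\xi)$. So either extra hypothesis gives adjunction torsion, and $c(\xi)=0$. ∎

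**Proof of Theorem A(2).** Add a leaf abstractly at each boundary torus, now ending at $s=1/(2j)$, where $f'$ is still transverse. Close up these leaves. This gives a closed plumbed $\widehat Y\supset Y$.

Take $m$ for $\Gamma(Y)$ from Lemma 1 and extend it by zero. We check $k-Qm\ge0$ on $\Gamma(\widehat Y)$.

- At interior vertices of $Y$, nothing has changed.
- If $Y_v$ contains $l\ge1$ components of $\partial Y$, then (4) gives $e_v=\text{const}-lj$. So $k_v\to\infty$ as $j\to\infty$, while $(Qm)_v$ is fixed. Choose $j$ large.
- At a new leaf, $Qm$ vanishes. Choose its genus so large that $k\ge0$ there.

So $\Gamma(\widehat Y)$ is not obstructed, and $\widehat Y$ is fillable by Theorem B. ∎

**Comparison with planar torsion.** By [W2, Cor. 1], a manifold with planar torsion has a connected strong cobordism to any manifold in Theorem A(1). It therefore inherits that manifold's cap, and has adjunction torsion. Corollary D shows that the converse fails.

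## 6. Proofs of the corollaries

On a closed plumbed $Y$ we use a contact form $\alpha$ with $\alpha(f_v)=z_v$ on $Y_v$ away from the cutting tori. Near a cutting torus we round the corner by taking
$$\alpha=a(r)\,d\theta_v+b(r)\,d\theta_w,\qquad b/a=r .$$
Here $a=z_v$ for $r\le r_-$ and $b=z_w$ for $r\ge r_+$, while $a'<0<b'$ on a short interval $(r_-,r_+)$ containing $z_w/z_v$. In this neck the Reeb field is a positive multiple of $b'f_v-a'f_w$. Elsewhere on $Y_v$ it is $f_v/z_v$.

**Proposition 5.** *If $Y$ is closed and plumbed and all $g_v\ge1$, then $Y$ is tight, and no cap of $Y$ contains an embedded symplectic sphere of square zero.*

*Proof.* We first show that no nonempty collection of positively oriented closed Reeb orbits of $\alpha$ bounds a map of a planar surface into $Y$.

In the cap $N$ of Lemma 3(1), each closed orbit is, up to one common sign, a nonzero nonnegative combination of at most two meridians. It bounds a disc whose intersection number with $\sum[C_v]$ is nonzero, and the sign is the same for all orbits. Capping a planar surface with these discs would give a sphere in $N$ that is nonzero in homology. But $N\simeq D$ is homotopy equivalent to a wedge of circles and surfaces of positive genus, so $\pi_2(N)=0$. This proves the claim. In particular there are no contractible orbits, and $Y$ is tight [Ho].

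Now suppose some cap contains such a sphere $S$. We follow McDuff's argument [Mc]. Complete the cap by a negative cylindrical end. Choose nondegenerate contact forms $\alpha_i\to\alpha$. Choose compatible $J_i$ that are cylindrical for $\alpha_i$ on the end and generic elsewhere.

By automatic transversality, we may assume that an open set is foliated by regular $J_i$-spheres in the class $[S]$. By positivity of intersections, no other sphere in this class meets that set. If all simple spheres in this class stayed in a compact set, their one-point evaluation map would be a pseudocycle [MS, §6.6]. It would have degree $\pm1$ on that open set and degree $0$ far down the end, which is impossible.

So some sequence of these spheres reaches arbitrarily far down the end. By SFT compactness [BEHWZ], the lowest level of a limit contains a genus-zero curve in $\mathbb R\times Y$ with only positive ends. Its total action is bounded in terms of the area of $S$, independently of $i$. Along a subsequence, the number of ends is constant and the orbits converge to closed orbits of $\alpha$. These bound a planar surface, contradicting the claim. ∎

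**Proof of Corollary D.** Cut $L(g,e)$ at a value $t_1$ with $\max(t_0,\arctan(e+1))<t_1<\pi/2$. Use the generator $\partial_\theta$ inside and $\partial_\phi-e\partial_\theta$ outside.

The contact form takes the value $\sin t-e\cos t$ on the outer generator. This is positive up to the boundary, where it vanishes. Conditions (P2) and (P3) hold with the coordinate $\tan t-e$. Since the $\phi$-circle bounds $\Sigma$, equation (4) shows that the graph is one vertex with weights $(g,e)$. It is obstructed exactly when $e\ge2g-1$. Theorem A gives the first two claims.

For the last claim, use the outer generator $\partial_\phi-(e+1)\partial_\theta$ instead. It is positively transverse on the whole outer piece, including its boundary. Close up with a surface of genus one. This embeds $L(g,e)$ in a closed plumbed manifold to which Proposition 5 applies.

A manifold containing a partially planar domain has a cap with a symplectic sphere of square zero [W2, Thm. 3]. The same holds in the spinal setting, by spine removal [LVW1] followed by capping [El]. This covers all manifolds with planar torsion, including overtwisted ones. Such a cap also passes to the concave end of any connected strong cobordism. Proposition 5 excludes all these cases. ∎

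**Proof of Corollary E.** By [LVW1, Ex. 1.11], a summed open book is a spinal open book whose vertebrae are discs and annuli. Form a bipartite graph $\Gamma$ with:

- a vertex of weights $(g_v,0)$ for each irreducible piece $v$;
- a vertex of weights $(0,-t_w)$ for each binding circle or interface torus $w$;
- an edge for each boundary component of a page.

*The contact manifold is plumbed with graph $\Gamma$.* A vertex of square zero has a neighbour, so $b^+(Q)\ge1$. Hence $\Gamma=\Gamma(Y)$ for a closed plumbed $Y$. Take as spine the pieces $Y_w$ with the necks $\{r<r_+\}$ removed.

Since $e_v=0$, the local sections $\{\theta_v=0\}$ extend over $Y_v$. Their translates, continued to $r=r_+$, are the pages. The form $d\alpha$ is positive on the interiors of the pages, and the Reeb field is positively tangent to the fibres of the spine. So $\alpha$ is a Giroux form.

A section of $Y_w$ has boundary classes $f_v+j_\epsilon f_w$, with $\sum j_\epsilon=e_w$ by (4). Every choice of integers with this sum occurs. Relative to such a section, the monodromy at $\epsilon$ is $-j_\epsilon$ right-handed boundary twists. We therefore obtain the given spinal open book. Its supported contact structure is unique up to isotopy [LVW1].

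*The extra hypothesis of Theorem B holds.* Suppose $b^+(Q)=1$. Modulo $\ker Q$, the page classes $C_v$ are nonzero, null and pairwise orthogonal, hence proportional. So every $w$ is adjacent to every piece.

Each $w$ carries at most two page boundaries. Thus there are exactly two pieces, and every $w$ is an interface between them. Then $C_{v_1}-C_{v_2}\in\ker Q$, and $k$ takes the value $2(g_{v_1}-g_{v_2})$ on it. This is nonzero because the book is not symmetric.

*Deciding whether $\Gamma$ is obstructed.* We have $k_v=2g_v-2$ and $k_w=t_w-2$. If some $t_w\le0$, then $n=C_w$ solves (1).

Assume all $t_w\ge1$, and let $E=\{w:t_w=1\}$. If $b_v>2g_v-2$ for some $v$, then
$$n=C_v+\sum_{w\in E}Q_{vw}C_w$$
has $Qn\ge0$ and $k\cdot n=2g_v-2-b_v<0$. Otherwise $m=\sum_{w\in E}C_w$ satisfies $k-Qm\ge0$. Lemma 1 and Theorem B finish the proof. ∎
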